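\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\hnu}{\hat\nu}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The diameter of the directed configuration model:\\ heavy tails and bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the diameter of the supercritical directed configuration model is the typical distance plus two explicit terms. To first order, this needs only convergence of the degree distribution and of its mean. We thereby remove the second moment assumptions from a theorem of Cai and Perarnau and settle the case of an infinite mixed moment, which they left open. Under mild further conditions, and with no assumption on rates of convergence, we determine the diameter up to an error that is bounded in probability.
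\end{abstract}

\section{Introduction and notations}

\subsection{The directed configuration model}

Give each node $v\in[n]$ a number $d_v^-$ of \emph{heads} and $d_v^+$ of \emph{tails}, where $\sum_v d_v^-=\sum_v d_v^+=m$. Pairing tails with heads uniformly at random produces the directed configuration model $G=G_n$. Its diameter $\diam(G)$ is the largest finite value of the directed distance $\dist(u,v)$. Let $D_n=(D_n^-,D_n^+)$ be the degrees of a uniform node. The following is assumed throughout.

\begin{condition}\label{c:main}
$D_n$ converges in distribution to some $D=(D^-,D^+)$, and $m/n\to\lambda:=\E D^-=\E D^+\in(0,\infty)$.
\end{condition}

Put
\[
w_v=\frac{d_v^-d_v^+}{m},\qquad \nu_n=\sum_v w_v,\qquad \nu=\frac{\E[D^-D^+]}{\lambda}\in[0,\infty].
\]
By Fatou's lemma, $\nu_n\to\nu$ is automatic when $\nu=\infty$. The offspring laws of the outward and inward explorations have generating functions
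\[
h_n^+(z)=\frac1m\sum_v d_v^-z^{d_v^+},\qquad h_n^-(z)=\frac1m\sum_v d_v^+z^{d_v^-},
\]
with limits $h^\pm$. For $\nu>1$, let $q^\pm\in[0,1)$ be the smallest fixed point of $h^\pm$, and set
\[
\hnu_\pm=(h^\pm)'(q^\pm)\in[0,1),\qquad c_\pm=\frac1{\log(1/\hnu_\pm)},
\]
with $c_\pm=0$ if $\hnu_\pm=0$. Define $q_n^\pm$ and $\hnu_{n,\pm}$ from $h_n^\pm$ in the same way.

Cai and Perarnau \cite{CP} found the limit of $\diam(G)/\log n$ for $\nu\notin\{0,1\}$, assuming that all three second moments of $D_n$ converge to those of $D$ and are finite. They asked whether $\nu<\infty$ can be dropped. They also raised the problem of the second order term, under assumptions on the rate of convergence. Our first result answers the former question.

\begin{thm}\label{t:first}
Assume Condition~\ref{c:main} and $\nu_n\to\nu$. The following limits hold in probability.
\begin{enumerate}[\normalfont(i)]
\item If $1<\nu\le\infty$, then $\diam(G)/\log n\to c_++c_-+1/\log\nu$, where $1/\log\infty=0$.
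\item If $0\le\nu\le1$, then $\diam(G)/\log n\to1/\log(1/\nu)$, read as $0$ for $\nu=0$ and as $\infty$ for $\nu=1$.
\end{enumerate}
\end{thm}

For the second order term we need more notation. Let $\delta_+$ be the least $k$ with $\PP\{D^+=k,\,D^-\ge1\}>0$, and define $\delta_-$ symmetrically. For $\nu>1$, we have $\hnu_\pm=0$ if and only if $\delta_\pm\ge2$.

\begin{condition}\label{c:fine}
\leavevmode
\begin{enumerate}[(i)]
\item $\sup_n\E[(D_n^-+D_n^+)^{1+\gamma}]<\infty$ for some $\gamma>0$.
\item If $\delta_+\ge2$, then every node with $d_v^-\ge1$ has $d_v^+\ge\delta_+$. The same holds with the signs exchanged.
\end{enumerate}
\end{condition}

Part (ii) is vacuous when $\hnu_+,\hnu_->0$. Define
\[
t^\pm=\begin{cases}\log m/\log(1/\hnu_{n,\pm})&(\hnu_\pm>0),\\ \log\log m/\log\delta_\pm&(\hnu_\pm=0).\end{cases}
\]
The \emph{typical distance} $\tau=\tau(G)$ is the least $r$ such that at least half of the ordered pairs at finite distance are at distance at most $r$. We write $\OP(1)$ for a tight sequence, and whp for ``with probability tending to one''. Our main result makes no assumption on $\nu_n$.

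\begin{thm}\label{t:main}
Assume Condition~\ref{c:main} and $1<\nu\le\infty$.
\begin{enumerate}[\normalfont(i)]
\item We have $\diam(G)=\tau+(c_++c_-+o_{\PP}(1))\log n$.
\item If Condition~\ref{c:fine} holds and $\max\{\hnu_+,\hnu_-\}>0$, then $\diam(G)=\tau+t^++t^-+\OP(1)$.
\end{enumerate}
\end{thm}

When $\nu_n\to\nu\in(1,\infty)$, the typical distance can be computed to the same precision. Let
\[
\mu_n(x)=\sum_v w_v\one\{d_v^+\le x,\ d_v^-\le m/x\},\quad
\bar\mu_n(x)=\max\Bigl\{\mu_n(x),\frac{1+\nu}2\Bigr\},\quad
\Phi_n=\int_1^m\frac{dx}{x\log\bar\mu_n(x)}.
\]
We will also use the hypothesis
\begin{equation}\label{e:LlogL}
\sup_n\E\bigl[D_n^-D_n^+\log(D_n^-D_n^+)\bigr]<\infty .
\end{equation}

\begin{thm}\label{t:explicit}
Assume Condition~\ref{c:main} and $\nu_n\to\nu<\infty$.
\begin{enumerate}[\normalfont(i)]
\item Let $\nu>1$. Then $\tau=\Phi_n+\OP(1)$, and $\Phi_n=\log m/\log\nu_n+O(1)$ if and only if \eqref{e:LlogL} holds. In particular, if Condition~\ref{c:fine} holds and $\max\{\hnu_+,\hnu_-\}>0$, then
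\[
\diam(G)=\Phi_n+t^++t^-+\OP(1).
\]
\item Let $\nu>1$ and $\hnu_+=\hnu_-=0$. Under Condition~\ref{c:fine} and \eqref{e:LlogL},
\[
\diam(G)=\frac{\log m-\log\log m}{\log\nu_n}+t^++t^-+\OP(1).
\]
\item Let $0<\nu<1$. Under \eqref{e:LlogL}, $\diam(G)=\log m/\log(1/\nu_n)+\OP(1)$.
\end{enumerate}
\end{thm}

The hypotheses of \cite{CP} imply Condition~\ref{c:main}, Condition~\ref{c:fine}(i) and $\nu_n\to\nu<\infty$. Thus Theorem~\ref{t:first} contains their theorem. When $\nu>1$ and $\hnu_\pm>0$, Theorem~\ref{t:explicit}(i) reduces its error from $o_{\PP}(\log n)$ to $\OP(1)$ with no additional hypothesis.

\begin{rem}
Some hypothesis on $\nu_n$ is needed in Theorem~\ref{t:first}. Adding one node with both degrees $\lfloor n^{3/4}\rfloor$ leaves $D$ unchanged. However, a search meets this node after about $n^{1/4}$ pairings, so $\tau$ drops to at most $(1/2+o_{\PP}(1))\log_\nu n$. Theorem~\ref{t:main} covers such sequences.
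\end{rem}

\begin{rem}
We do not obtain a bounded error in every case. For the diameter we have only the first order term if Condition~\ref{c:fine} fails in the supercritical case, or if \eqref{e:LlogL} fails in parts (ii) and (iii) of Theorem~\ref{t:explicit}. All statements concern the multigraph. They pass to uniform simple digraphs under the second moment assumptions of \cite{CP}, since $G$ is then simple with probability bounded away from zero \cite{BS,J}.
\end{rem}

\subsection{Previous results on distances in configuration models}

For undirected graphs, Bollob\'as and Fernandez de la Vega \cite{BF} treated the regular case, and Fernholz and Ramachandran \cite{FR} found the first order term for general degrees. Riordan and Wormald \cite{RW} reached a bounded error for the binomial random graph. For power laws with minimum degree at least three, Caravenna, Garavaglia and van der Hofstad \cite{CGH} showed that the diameter exceeds the typical distance by $\log\log n$ terms analogous to our $t^\pm$. Addario-Berry, Reed and Yap \cite{ARY} recently bounded the order of the diameter for arbitrary supercritical degree sequences.

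For digraphs, the closest work is \cite{CP}. Before it, Addario-Berry, Balle and Perarnau \cite{ABP} found the first order term for the $d$-out model. Caputo and Quattropani \cite{CQ} obtained an error $O(\log\log n)$ for bounded degrees that are all at least two. Van der Hoorn and Olvera-Cravioto \cite{HO} found the fluctuations of the typical distance under quantitative moment and convergence assumptions.

Several of our tools are borrowed. The role of thin neighbourhoods comes from \cite{FR,RW,ABP,CP}, and path counting from \cite{vdH}. Passing to a core follows \cite{FR}, and we analyse the core with random labels in the manner of Janson and {\L}uczak \cite{JL}. The integral $\Phi_n$ is a two-sided version of the Seneta--Heyde norming \cite{S,H}. The main difference from these works is that we compare the diameter with the typical distance of the same graph (Proposition~\ref{p:two} and Lemma~\ref{l:swap}). This comparison does not require knowing how fast neighbourhoods grow.

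\subsection{Organisation of the paper}

Sections~\ref{s:small}--\ref{s:explore} collect estimates on small sets, generating functions and the exploration. Section~\ref{s:core} removes sources and sinks. Typical distances are studied in Section~\ref{s:typ}, and thin neighbourhoods are constructed in Section~\ref{s:thin}. The theorems are proved in Section~\ref{s:diam} and applied in Section~\ref{s:app}.

\section{Small sets of nodes}\label{s:small}

The letters $c,C$ denote positive constants that may change from line to line, and we omit rounding. The symbol $K=K_n$ denotes an arbitrary sequence with $K\to\infty$ and $K\le\log\log\log n$. A sequence is $\OP(1)$ if and only if, for every such $K$, it is whp at most $K$ in absolute value. Constant multiples of $K$ are therefore harmless.

Every statement has a mirror image, obtained by reversing the edges. We write $\cB^+(u,r)$ for the set of nodes within distance $r$ from $u$, and $\cB^-(u,r)$ for its mirror image.

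A partial pairing $H$ is \emph{small} if it has $O(\log^5n)$ pairs, and $V(H)$ is the set of nodes it touches. ``Given $H$'' means conditionally on $H$ being part of the pairing, and estimates given $H$ are uniform in $H$.

Let $\Lambda(k)$ be the largest total degree of a set of $k$ nodes, and put
\[
\eta=\Lambda(\log^6n)/m,\qquad T_n(L)=\sum_vw_v\one\{\max(d_v^-,d_v^+)>L\}.
\]

\begin{lemma}\label{l:small}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item $\limsup_n\Lambda(\eps n)/m\to0$ as $\eps\to0$. Hence $\eta\to0$, and any $\eps m$ heads or tails belong to at least $\eps'n$ nodes, where $\eps'>0$ depends on $\eps$.
\item Under Condition~\ref{c:fine}(i), $\eta\le m^{-c}$.
\item If $\nu_n\to\nu<\infty$, then $\sup_nT_n(L)\to0$ as $L\to\infty$. Under \eqref{e:LlogL}, $\sup_n\sum_{i\ge0}T_n(\theta^i)<\infty$ for every $\theta>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nonnegative variables that converge in distribution and in mean are uniformly integrable. This gives (i) and the first half of (iii). Part (ii) is H\"older's inequality. Finally, a node with $w_v>0$ is counted in $T_n(\theta^i)$ for at most $1+\log_\theta(d_v^-d_v^+)$ values of $i$.
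\end{proof}

\section{Branching processes}

Assume $\nu>1$ and fix $z$ with $\max\{q^+,q^-\}<z<1$. On $[0,z]$, the functions $h_n^+$ and their derivatives converge uniformly, and $h^+(y)-y$ has exactly one zero, which is simple. Hence $q_n^+\to q^+$ and $\hnu_{n,+}\to\hnu_+$.

To allow for collisions, put $\tilde h=h_n^++\eta$. Let $\tilde h_s$ be its $s$-th iterate, and let $x_s=\tilde h_s(z)-\tilde h_s(0)$.

\begin{lemma}\label{l:gf}
For large $n$, we have $\tilde h_s(z)\le z$ for all $s$, and the following hold.
\begin{enumerate}[\normalfont(i)]
\item For each fixed $\theta\in(\hnu_+,1)$, $x_s\le C\theta^s$ for all $s$.
\item Under Condition~\ref{c:fine}, $mx_s\to0$ for $s=t^++K$. If moreover $\hnu_+=0$, then $x_s\le m^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h_n^+$, $q=q_n^+$ and $y_s=\tilde h_s(z)$. Since $h^+(z)<z$, the map $\tilde h$ preserves $[q,z]$ for large $n$. By convexity, there is a constant $\theta_0<1$ with $h(y)-q\le\theta_0(y-q)$ on this interval. Hence $y_s-q\le\theta_0^s+C\eta$. As $h''\le C$ on $[0,z]$,
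\begin{equation}\label{e:rec}
x_{s+1}\le h'(y_s)\,x_s,\qquad h'(y_s)\le\hnu_{n,+}+C\theta_0^s+C\eta .
\end{equation}
This proves (i). If $\hnu_+>0$ and $\eta\le m^{-c}$, it also gives $x_s\le C\hnu_{n,+}^s$ for $s=O(\log n)$, which proves (ii) in this case.

If $\hnu_+=0$, then Condition~\ref{c:fine} gives $\hnu_{n,+}=0$, $h(y)\le y^{\delta_+}$ and $h'(y)\le Cy$ on $[0,z]$. Let $g_s$ be the difference between $y_s$ and the $s$-th iterate of $h$ at $z$. Then $g_{s+1}\le h'(y_s)g_s+\eta$, so $g_s\le C\eta$ by \eqref{e:rec}. Thus $y_s\le z^{\delta_+^s}+C\eta\le m^{-c}$ for $s\ge t^+$. By \eqref{e:rec}, each further step multiplies $x_s$ by at most $Cm^{-c}$.
\end{proof}

\section{Exploring the graph}\label{s:explore}

The outward search from $u$ proceeds in rounds. Round $r$ pairs the tails of the nodes at distance $r-1$ from $u$, one at a time. Given $H$, we list the heads unpaired in $H$ in uniformly random order, and the $j$-th new pair uses the $j$-th head. Pairs of $H$ are followed when they are met.

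\subsection{Two elementary bounds}

\begin{lemma}\label{l:count}
Let $H$ be small, let $A$ and $B$ be sets of unpaired tails and heads, and let $1\le r\le\log^2n$. Given $H$, the expected number of paths with $r$ edges that start in $A$, end in $B$ and use no pair of $H$ is at most $(1+o(1))|A||B|\nu_n^{r-1}/m$.
\end{lemma}

\begin{proof}
There are at most $|A||B|(m\nu_n)^{r-1}$ candidates, each present with probability at most $(1+o(1))m^{-r}$.
\end{proof}

\begin{lemma}\label{l:hit}
Let $H$ be small, and let $V_0$ be a set of nodes that owns $k$ heads unpaired in $H$. Given $H$, the probability that the outward search from $u$ finds at least $j$ nodes, and that none of the first $j$ lies in $V_0$, is at most $(1-k/m)^{j-1-|H|}$.
\end{lemma}

\begin{proof}
Finding $j$ nodes takes at least $j-1-|H|$ new pairs. Until $V_0$ is reached, each new pair hits it with conditional probability at least $k/m$.
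\end{proof}

\subsection{Growth of neighbourhoods}

Let $H$ be small, and let $U\supseteq V(H)$ have at most $\log^6n$ nodes. Let $S_j$ be the total out-degree of the nodes outside $U$ that own one of the first $j$ heads of the list. Explore from $k$ unpaired tails at nodes of $U$, ignoring all other tails of $U$. The number $b_r$ of tails in generations $0,\dots,r$ then satisfies
\begin{equation}\label{e:walk}
b_0=k,\qquad b_{r+1}=k+S_{b_r}.
\end{equation}
If $b_r\ge cn$, then by Lemma~\ref{l:small} these generations involve at least $c'n$ nodes, for some constant $c'>0$.

\begin{lemma}\label{l:grow}
Let $1<\mu<\nu$. There is $c>0$ such that, for $1\le k\le cn$, each of the following holds with probability at least $1-Ce^{-ck}$ given $H$.
\begin{enumerate}[\normalfont(i)]
\item $S_j\ge\mu j$ for all $k\le j\le cn$.
\item Under \eqref{e:LlogL} and $\nu_n\to\nu<\infty$, $b_r\ge cn$ for some $r\le\log(m/k)/\log\nu_n+C$.
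\end{enumerate}
\end{lemma}

\begin{proof}
Count only nodes with both degrees at most $L$. Each of the first $j$ heads then adds between $0$ and $L$ tails, with conditional mean at least
\begin{equation}\label{e:mean}
\nu_n-T_n(L)-L^2(j+|U|)/m .
\end{equation}
For a large constant $L$ and $j\le cn$, this exceeds $\mu$ by a constant. The Azuma--Hoeffding inequality gives $\PP\{S_j<\mu j\}\le e^{-cj}$, and summing over $j\ge k$ proves (i).

For (ii), put $a_j=\min\{j/k,m/j\}\le\sqrt m$ and take $L=a_j^{1/4}$. The last term in \eqref{e:mean} is at most $2a_j^{-1/2}$. With $\phi(a)=T_n(a^{1/4})+3a^{-1/8}$, the same inequality gives
\[
\PP\{S_j<(\nu_n-\phi(a_j))j\}\le\exp(-2ja_j^{-3/4})\le\exp(-2k^{3/4}j^{1/4})\le e^{-k}e^{-j^{1/4}}.
\]
Suppose that none of these events occurs for $k\le j\le cn$, and that (i) holds. Let $R$ be the last index with $b_R\le cn$. For $r<R$,
\[
b_{r+1}\ge b_r\max\{\mu,\nu_n-\phi(a_{b_r})\},\qquad a_{b_r}\ge\mu^{\min\{r,R-r\}}.
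\]
By Lemma~\ref{l:small}(iii), $\sum_{r<R}\phi(a_{b_r})\le C$. Hence $m\ge b_R\ge c\,k\,\nu_n^R$, which proves (ii).
\end{proof}

\subsection{The stopped search}

Let $\omega=\lceil\log^2n\rceil$ and $s\le\log^2n$. Stop the outward search from $u$ after round $s$, or earlier if the current generation has no tails or at least $\omega$ tails. The exposed pairing is small. Let $V_s^+(u)\subseteq\cB^+(u,s)$ be the set of nodes found, and let $X_s^+(u)$ be the number of their unpaired tails. If $X_s^+(u)=0$, then $u$ reaches only $V_s^+(u)$. Put
\[
\Psi_s^+=\sum_u\E\bigl[z^{X_s^+(u)};\,X_s^+(u)>0\bigr].
\]
The mirror images are $V_s^-$, $X_s^-$ and $\Psi_s^-$.

\begin{lemma}\label{l:psi}
If $\nu>1$, then $\Psi_s^+\le nz^\omega+2mx_s$ for large $n$.
\end{lemma}

\begin{proof}
Outcomes with $X_s^+(u)\ge\omega$ contribute at most $z^\omega$ for each $u$. Every other outcome with $X_s^+(u)>0$ defines a forest of tails with $d=d_u^+$ roots and depth $s$. After $j$ pairings, the next one yields $\ell$ new tails with conditional probability at most $m/(m-j)$ times the coefficient of $y^\ell$ in $\tilde h(y)$. Here the term $\eta$ pays for hitting a node already found. The product of the factors $m/(m-j)$ is at most $2$. Summing over all forests gives at most $2(\tilde h_s(z)^d-\tilde h_s(0)^d)\le2dx_s$. Now sum over $u$.
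\end{proof}

\section{The core}\label{s:core}

Call a degree sequence \emph{reduced} if every node has both degrees positive or both zero. We will apply results to random degree sequences that satisfy their hypotheses in probability. This is justified by passing to almost surely convergent subsequences and conditioning on the degrees.

\begin{lemma}\label{l:core}
Assume $\nu>1$. There is a random subgraph $G^\circ\subseteq G$ on $[n]$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item Distances between non-isolated nodes of $G^\circ$ are the same as in $G$.
\item The degree sequence of $G^\circ$ is reduced. Given this sequence, $G^\circ$ is a directed configuration model.
\item This sequence satisfies Condition~\ref{c:main} in probability, with a deterministic limit that has the same $\nu$ and $\hnu_\pm$ as $D$.
\item If Condition~\ref{c:fine} holds for $G$, then it holds for $G^\circ$, and whp $t^\pm$ change by $O(1)$.
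\end{enumerate}
\end{lemma}

\begin{proof}
We describe a procedure that removes sinks. The graph $G^\circ$ is obtained by applying it and then its mirror image.

Give the tails independent uniform labels in $[0,1]$. Call a node \emph{dead} if it has no tails left. While some dead node has a head left, pair that head with the remaining tail of least label, and remove both. The chosen tail is uniform among those remaining. Hence the procedure exposes part of a uniform pairing and leaves the rest uniform.

All out-neighbours of a dead node are dead, so distances between survivors do not change. Survivors keep all their heads. Likewise, survivors of the mirror procedure keep all their tails, so it creates no new sinks. This proves (i) and (ii).

It suffices to prove (iii) and (iv) for one pass. For $y\in[0,1]$, consider the following quantities:
\begin{itemize}
\item the number $A(y)$ of labels at most $y$;
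\item the total in-degree $F_j(y)$ of the nodes with exactly $j$ labels above $y$, for $j=0,1$;
\item the number $A_k(y)$ of labels above $y$ at nodes of in-degree $k$.
\end{itemize}
Writing $h_n^-(x)=\sum_kp_kx^k$, their means are
\[
\E A=my,\quad \E F_0=mh_n^+(y),\quad \E F_1=m(1-y)(h_n^+)'(y),\quad \E A_k=m(1-y)p_k.
\]
For independent real variables $\xi_i$, symmetrisation and Doob's inequality give
\[
\E\sup_y\Bigl|\sum_ia_i\bigl(\one\{\xi_i\le y\}-\PP\{\xi_i\le y\}\bigr)\Bigr|\le4\Bigl(\sum_ia_i^2\Bigr)^{1/2}.
\]
Each of our quantities, once centred, is such a sum or a difference of two. Its expected maximal deviation is therefore at most $Cm\sqrt\eta$, because all degrees are at most $m\eta$.

The procedure removes exactly the tails with label at most $y^*=\min\{y:F_0(y)\le A(y)\}$. Since $q^+$ is a simple zero of $h^+(y)-y$, we get $y^*=q_n^++\OP(\sqrt\eta)$. The number of remaining edges is $m'=m(1-q_n^++\OP(\sqrt\eta))$.

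The new outward generating function vanishes at $0$. So the new value of $\hnu_{n,+}$ is $F_1(y^*)/m'=\hnu_{n,+}+\OP(\sqrt\eta)$. The new inward generating function is $\sum_kA_k(y^*)x^k/m'$. On $[0,z]$, it and its derivative are within $\OP(\sqrt\eta)$ of those of $h_n^-$. Hence $\hnu_{n,-}$ also changes by $\OP(\sqrt\eta)$.

Applying the maximal inequality to the nodes of each fixed degree shows that the new limit law is that of $(D^-\one\{B>0\},B)$, where $B\sim\mathrm{Bin}(D^+,1-q^+)$ given $D$. The means converge by uniform integrability. This law has the same $\nu$ and the same $h^-$ as $D$, which completes (iii).

For (iv), degrees only decrease and $\eta\le m^{-c}$. Under Condition~\ref{c:fine}(ii), the pass removes nothing if $\delta_+\ge2$. In all cases it preserves $\delta_-$ and the in-degrees of survivors.
\end{proof}

\begin{lemma}\label{l:connect}
Suppose that the degree sequence is reduced and $1<\mu<\nu$. Let $H$ be small, let $u$ own an unpaired tail $e$, and let $v$ own an unpaired head $f$. Given $H$, whp $u$ reaches at least $cn$ nodes and $\dist(u,v)\le\log_\mu n+K$.
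\end{lemma}

\begin{proof}
Let $J\to\infty$ with $J\le K/3$ and $J\eta\to0$. Explore inwards from $f$ for $J$ pairings, with $U=V(H)\cup\{u,v\}$. Whp each pairing finds a new node outside $U$. Such a node has a head, so the exploration does not stop. By Lemma~\ref{l:grow}(i), whp it leaves a set $B$ of at least $(\mu-1)J$ unpaired heads, at nodes within distance $J$ to $v$.

Add what was exposed to $H$ and $U$, and explore outwards from $e$. For the same reasons, whp $S_j\ge j$ for $j\le J$ and $S_j\ge\mu j$ for $J\le j\le cn$. By \eqref{e:walk}, $b_r\ge cn$ for some $r\le J+\log_\mu n$. Finally, the first $cn$ heads of the list miss $B$ with probability at most $(1-|B|/m)^{cn}\to0$.
\end{proof}

Apply this lemma to $G^\circ$ with $H$ empty, and use Markov's inequality. We obtain the following.

\begin{cor}\label{c:giant}
If $\nu>1$, there is $\alpha_0>0$ such that, for each $\mu\in(1,\nu)$, whp at least $2\alpha_0n^2$ ordered pairs are at distance at most $\log_\mu n+K$ in $G$.
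\end{cor}

\section{Typical distances in the supercritical regime}\label{s:typ}

In this section $\nu>1$. For $0<\alpha\le\alpha_0$, let $\tau_\alpha$ be the least $r$ such that at least $\alpha n^2$ ordered pairs are at distance at most $r$, or $\infty$ if there is none. By Corollary~\ref{c:giant}, whp $\tau_\alpha\le\tau$ and $\tau_\alpha=O(\log n)$.

\subsection{Comparing all distances with the typical one}

Fix depths $s^+,s^-\le\log^2n$, and drop them from the notation $X^\pm,V^\pm,\Psi^\pm$. Let $\beta>0$ be a constant and let $R\in[0,\infty]$ be a random variable. Call $u$ \emph{out-slow} if $X^+(u)>0$, $R<\infty$ and $|\cB^+(u,s^++R)|<\beta n$. Define \emph{in-slow} symmetrically, and let $N^\pm$ be the numbers of such nodes.

Let $N$ count the pairs $(u,v)$ such that $X^+(u),X^-(v)>0$, $u$ is not out-slow, $v$ is not in-slow, and $\dist(u,v)>s^++R+s^-$. Then
\begin{equation}\label{e:badpairs}
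\#\{(u,v):s^++R+s^-<\dist(u,v)<\infty\}\le nN^++nN^-+N.
\end{equation}

\begin{prop}\label{p:two}
If $z$ is close enough to $1$ in terms of $\beta$, then $\E N\le2\Psi^+\Psi^-$. If moreover $R=\tau_\alpha$ and $\beta=\alpha/4$, then $\E N^\pm\le(4/\alpha)\Psi^\pm$.
\end{prop}

\begin{proof}
A pair counted by $N$ has disjoint sets $V^+(u)$ and $V^-(v)$. Fix such outcomes of the two stopped searches. They are disjoint small pairings, so the probability that both occur is at most twice the product of their probabilities. Condition on both.

Suppose that $X^-(v)\ge X^+(u)$. If the pair is counted, then the first $\beta n$ nodes of the outward search from $u$ lie in $\cB^+(u,s^++R)$, and therefore avoid $V^-(v)$. By Lemma~\ref{l:hit}, this has probability at most
\[
(1-X^-(v)/m)^{\beta n/2}\le z^{2X^-(v)}\le z^{X^+(u)+X^-(v)}.
\]
If $X^-(v)<X^+(u)$, use the inward search from $v$ instead. Summing proves the first claim.

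For the second, condition on the stopped search from $u$, with $X^+(u)>0$. Say that a node $y$ \emph{misses} $u$ if the inward search from $y$ finds at least $\alpha n/2$ nodes and the first $\alpha n/2$ avoid $V^+(u)$. This event does not involve $\tau_\alpha$. By Lemma~\ref{l:hit}, its probability is at most $z^{X^+(u)}$.

If $\tau_\alpha<\infty$, then at least $\alpha n/2$ nodes $y$ have $|\cB^-(y,\tau_\alpha)|\ge\alpha n/2$. Each of them either misses $u$ or lies in $\cB^+(u,s^++\tau_\alpha)$. So if $u$ is out-slow, at least $\alpha n/4$ nodes miss it. By Markov's inequality, this has conditional probability at most $(4/\alpha)z^{X^+(u)}$.
\end{proof}

\begin{cor}\label{c:tight}
For each fixed $\alpha\in(0,\alpha_0]$, $\tau=\tau_\alpha+\OP(1)$.
\end{cor}

\begin{proof}
Take $s^\pm=K$ and $R=\tau_\alpha$. Lemmas~\ref{l:gf} and~\ref{l:psi} give $\Psi^\pm=o(n)$, so the right side of \eqref{e:badpairs} has mean $o(n^2)$. By Corollary~\ref{c:giant}, whp $\tau_\alpha\le\tau\le\tau_\alpha+2K$.
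\end{proof}

The next lemma shows that a prescribed tail is no faster than a typical one, even after conditioning on a rare local event.

\begin{lemma}\label{l:swap}
For each $\eps>0$ there is $\alpha\in(0,\alpha_0]$ with the following property. Let $H$ be small, let $e$ be an unpaired tail, and let $u^*$ be the node that $e$ points to in $G$. Given $H$, with probability at least $1-\eps-o(1)$,
\[
|\cB^+(u^*,r)|<\eps n\qquad\text{for all }r<\min\{\tau_\alpha,\log^2n\}.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the least $r$ with $|\cB^+(u^*,r)|\ge\eps n$. We show that, outside an event of probability $\eps+o(1)$, $\rho<\log^2n$ implies $\tau_\alpha\le\rho$.

Choose a uniform tail $x$ among those unpaired in $H$, independently of $G$. Whp $x\ne e$. Exchange the partners of $e$ and $x$ to obtain $G'$. For each fixed $x$ this is a bijection on the pairings that extend $H$, so $G'$ is also independent of $x$. Let $G''$ be $G'$ without the edge at $e$. Let $F$ be $G''$ without the edge at $x$, and note that $F\subseteq G$.

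In each of $G$ and $G''$, fix a shortest path for every pair at distance at most $\log^2n$. By independence, each such path uses $x$ with probability $O(\log^2n/m)$. Hence whp $x$ is used by $o(n)$ of the paths from $u^*$ in $G$, and by $o(n^2)$ of the paths in $G''$. Assume this, and assume $\rho<\log^2n$. Paths from $u^*$ in $G$ do not use the edge at $e$. So the ball of radius $\rho$ about $u^*$ in $F$ has at least $\eps n/2$ nodes.

For a tail $y\ne e$ unpaired in $H$, let $\rho'(y)$ be the least radius at which the ball in $G''$ about the endpoint of $y$ has at least $\eps n/2$ nodes. Put $\rho'(e)=\infty$. Since $x$ points to $u^*$ in $G''$, we have $\rho'(x)\le\rho$.

As $x$ is independent of $G'$, with probability at least $1-\eps$ there are at least $\eps(m-|H|)$ tails $y$ with $\rho'(y)\le\rho'(x)$. By Lemma~\ref{l:small}, their endpoints form at least $\eps'n$ nodes. Then $G''$ has at least $\eps\eps'n^2/2$ pairs within distance $\rho$, and $F$ has at least $\eps\eps'n^2/3$. Take $\alpha=\min\{\alpha_0,\eps\eps'/3\}$.
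\end{proof}

\subsection{The value of the typical distance}

\begin{prop}\label{p:phi}
If $\nu_n\to\nu\in(1,\infty)$, then $\tau=\Phi_n+\OP(1)$. Moreover, $\Phi_n-\log m/\log\nu_n$ is bounded if and only if \eqref{e:LlogL} holds.
\end{prop}

\begin{proof}
Fix $\eps>0$ and a large constant $k$. By Lemma~\ref{l:small}(iii), $\mu_n(x)\in[(1+\nu)/2,2\nu]$ for $k\le x\le m/k$. In this proof, $C$ depends only on $\nu$.

Let $u$ be a uniform node, and let $Z_r$ be the number of tails at nodes at distance exactly $r$ from $u$. By Lemmas~\ref{l:gf} and~\ref{l:psi}, there is a constant $r_0$ with $\PP\{0<X_{r_0}^+(u)<k\}\le\eps$. By uniform integrability, there is a constant $L$ such that $\cB^+(u,r_0)$ has total degree at most $L$ with probability at least $1-\eps$. In that case $X_{r_0}^+(u)=Z_{r_0}$. Condition on an outcome of the first $r_0$ rounds with total degree at most $L$ and $Z_{r_0}\ge k$.

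Define $\sigma_0=Z_{r_0}$ and $\sigma_{i+1}=\sigma_i\mu_n(\sigma_i)$, up to the first index $I$ with $\sigma_I>m/k$. Put $M_i=Z_{r_0+i}/\sigma_i$. Step $i$ pairs the $Z_{r_0+i}$ current tails. We stop when $i=I$ or $M_i\notin[1/2,2]$. Since $\sigma_i$ grows geometrically, steps $0,\dots,i$ make at most $C\sigma_i\le m/4$ pairs. We split the nodes found in step $i$ into three kinds.

\emph{Nodes with $d_v^+>\sigma_i$.} The probability that such a node is found in any step is at most
\[
\sum_{i<I}\frac{4\sigma_i}m\sum_{v:\,d_v^+>\sigma_i}d_v^-\le CT_n(k).
\]

\emph{Nodes with $d_v^->m/\sigma_i$.} Such a node has $d_v^->k$, is found at most once, and adds $d_v^+/\sigma_{i+1}\le w_v$ to $M_{i+1}$. The total over all steps is at most $T_n(k)$.

\emph{The remaining nodes}, which we call light in step $i$. Their total weight is $\mu_n(\sigma_i)$. Let $\Gamma_i$ be the weight of the light nodes that lie in $\cB^+(u,r_0)$ or own one of the first $C\sigma_i$ heads of the list. Add up the conditional means of the contributions of light nodes to $M_{i+1}$, one pairing at a time. The result differs from $M_i$ by at most $C(\Gamma_i+(\sigma_i+L)/m)$. We have $\sum_{i<I}(\sigma_i+L)/m\le C/k+o(1)$, and
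\[
\sum_{i<I}\E\Gamma_i\le o(1)+C\sum_vw_v\sum_{i<I:\ \sigma_i\le m/d_v^-}\frac{\sigma_id_v^-}m\le o(1)+C\sum_vw_v\min\{1,d_v^-/k\}.
\]
The centred contributions of light nodes form a martingale, with variance at most
\[
C\sum_{i<I}\ \sum_{v:\,d_v^+\le\sigma_i}\frac{w_vd_v^+}{\sigma_i}\le C\sum_vw_v\min\{1,d_v^+/k\}.
\]

By Lemma~\ref{l:small}(iii), all these bounds are as small as we wish when $k$ and then $n$ are large. Markov's and Doob's inequalities show that, with probability at least $1-\eps$, we have $|M_i-1|<1/2$ for all $i\le I$. On this event $Z_{r_0+I}\ge m/(2k)$, and so
\[
c_kn\le|\cB^+(u,r_0+I)|\le Cm/k+L+1\le\eps n
\]
for some constant $c_k>0$.

Next, $\int_{\sigma_i}^{\sigma_{i+1}}dx/(x\log\bar\mu_n(x))$ differs from $1$ by at most $C$ times the variation of $\bar\mu_n$ on $[\sigma_i,\sigma_{i+1}]$. The total variation is at most $2\nu_n$, since each node is counted on an interval. Hence $I=\Phi_n+O(1)$.

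We have shown that, with probability at least $1-3\eps$, either $u$ reaches at most $L+1$ nodes, or
\[
|\cB^+(u,\Phi_n-K)|\le\eps n\quad\text{and}\quad|\cB^+(u,\Phi_n+K)|\ge c_kn.
\]
The expected number of pairs within distance $\Phi_n-K$ is thus at most $4\eps n^2$. So $\PP\{\tau_{\alpha_0}\le\Phi_n-K\}\le4\eps/\alpha_0$.

By Corollary~\ref{c:giant}, whp at least $\alpha_0n$ nodes reach at least $\alpha_0n$ nodes. With probability at least $1-6\eps/\alpha_0$, at most $\alpha_0n/2$ nodes violate the dichotomy above. Then $\tau_\alpha\le\Phi_n+K$ for $\alpha=c_k\alpha_0/2$. Corollary~\ref{c:tight} now gives the first claim.

Finally, $1/\log\bar\mu_n(x)-1/\log\nu_n$ is comparable to $\nu_n-\mu_n(x)$, and
\[
\int_1^m(\nu_n-\mu_n(x))\frac{dx}x=\sum_vw_v\log\min\{d_v^-d_v^+,m\}.
\]
As $d_v^-d_v^+\le m^2$, the second claim follows.
\end{proof}

\section{Thin neighbourhoods}\label{s:thin}

Let $\cP$ be a family of structures, each specified by a small partial pairing compatible with $H$. Let $N$ be the number of them present in $G$. Call $\cP$ \emph{concentrated} given $H$ if $\E N>0$ and $\E N^2\le(1+o(1))(\E N)^2$ given $H$.

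\begin{lemma}\label{l:cs}
Let $\cP$ be concentrated given $H$. Suppose that, uniformly over $P\in\cP$, an event $E_P$ has probability at least $1-\eps-o(1)$ given $H\cup P$. Then, with probability at least $1-2\eps-o(1)$ given $H$, some $P$ is present and $E_P$ holds.
\end{lemma}

\begin{proof}
The number $N'\le N$ of such $P$ has $\E N'\ge(1-\eps-o(1))\E N$. Use $\PP\{N'>0\}\ge(\E N')^2/\E N^2$.
\end{proof}

\subsection{Long paths}

\begin{lemma}\label{l:path}
Let $H$ be small and let $W\subseteq[n]\setminus V(H)$. Suppose that $\kappa:=\sum_{v\in W}w_v\in[c,1-c]$ and $\sum_{v\in W}w_v\log(d_v^-d_v^+)\le C$. Put $t=\lfloor\log m/\log(1/\kappa)-K\rfloor$. Given $H$, there is a concentrated family of paths with $t$ edges, whose nodes lie in $W$ and have degrees at most $m^{1/10}$.
\end{lemma}

\begin{proof}
Choose a constant $\theta>1$ with $\theta\kappa\le1-c/2$ and $\theta^t\le m^{1/20}$. Put $L_i=\theta^{i+i_0}$, where $i_0$ is a large constant. A member of $\cP$ consists of distinct nodes $v_0,\dots,v_t\in W$, with one marked head and one marked tail at each, such that
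\[
d_{v_i}^-\le L_i,\qquad d_{v_i}^+\le L_{t-i}.
\]
It is present if the marked tail of $v_i$ is paired with the marked head of $v_{i+1}$ for all $i<t$.

Let $\kappa_i$ be the weight of the nodes allowed in position $i$. As in Lemma~\ref{l:small}(iii), $\sum_i(\kappa-\kappa_i)\le C$, and $\kappa_i\ge\kappa/2$ if $i_0$ is large. Requiring distinct nodes costs a factor $1-o(1)$. Hence
\[
\E N\ge(1-o(1))\,m\prod_{i=0}^t\kappa_i\ge c\,m\kappa^{t+1}\to\infty .
\]

Now condition on a path $P=(v_0,\dots,v_t)$ being present. Paths $P'$ that are node-disjoint from $P$ contribute $(1+o(1))\E N$ to the mean of $N$. Any other $P'$ meets $P$ in $\ell\ge1$ maximal common subpaths, which may be single nodes. Suppose that these cover $r$ nodes. Then $P'$ has $t+1-r$ other nodes and needs $t-r+\ell$ new pairs.

Fix the common subpaths, their positions in $P'$, and the head and tail through which $P'$ enters and leaves each of them. The expected number of such $P'$ is at most
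\[
2(m\kappa)^{t+1-r}m^{-(t-r+\ell)}=2\kappa^{t+1-r}m^{1-\ell}.
\]
For $\ell=1$, let the common subpath be $v_i,\dots,v_j$, and put $p=i+t-j=t+1-r$. There are $p+1$ positions and at most $L_iL_{t-j}=\theta^{p+2i_0}$ choices of half-edges. The total is at most $C\sum_p(p+1)^2(\theta\kappa)^p=O(1)$. For $\ell\ge2$, the total is at most $2\sum_{\ell\ge2}m^{1-\ell}((t+1)^3m^{1/5})^\ell=o(1)$. Thus $\E N^2\le\E N\,((1+o(1))\E N+O(1))$.
\end{proof}

\subsection{Minimum degree at least two}

In this subsection, Condition~\ref{c:fine} holds, $\nu>1$ and $\delta:=\delta_-\ge2$. For a small constant $c_1>0$, let $\mathcal R$ be the following event: all but at most $m^{1-c_1}$ nodes of positive in-degree are reached by every node that reaches at least $\log^6n$ nodes.

\begin{lemma}\label{l:last}
The event $\mathcal R$ holds whp. Moreover, there is $\eps_0>0$ such that, for any small $H$ and any node $u$, the following implication holds whp given $H$. If $\mathcal R$ holds and $u$ reaches at least $\log^6n$ nodes, then
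\[
\diam(G)\ge r+t^--K\qquad\text{for every $r$ with }|\cB^+(u,r)|\le\eps_0n .
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{p:two} with $s^\pm=\log^2n$ and $R=\tau_{\alpha_0}$. As $\Psi^\pm\to0$, whp every $u$ with $X^+(u)>0$ reaches every $v$ with $X^-(v)>0$. A node that reaches $\log^6n$ nodes has $X^+(u)>0$. Every new node found by an inward search has at least two heads. So, if $d_v^-\ge1$, then $X^-(v)=0$ forces the search to hit a node already found. This has probability $O(\eta\log^5n)\le m^{-c}$, and Markov's inequality gives the first claim.

Let $W$ be the set of nodes outside $V(H)\cup\{u\}$ with $d_v^-=\delta$ and $d_v^+\ge1$, so that $|W|\ge cn$. Let $Y(j)$ count the nodes of $W$ whose heads are all among the last $j$ heads of the random list. Then $\E Y(j)\ge cm(j/m)^\delta$ for $j\ge2\delta$. The indicators in $Y(j)$ are pairwise negatively correlated, so its variance is at most its mean. Chebyshev's inequality at the powers of two, together with monotonicity, shows that whp
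\begin{equation}\label{e:Y}
Y(j)\ge c_2m(j/m)^\delta\qquad\text{for all }m^{1-1/(2\delta)}\le j\le m-|H|,
\end{equation}
for some constant $c_2\in(0,1)$.

Let $n_r$ be the number of heads that are still unpaired after round $r$ of the search from $u$. The nodes counted by $Y(n_r)$ are at distance more than $r$ from $u$, so their tails are unpaired after round $r+1$. Unpaired heads and tails are equal in number, and therefore $n_{r+1}\ge Y(n_r)$.

If $|\cB^+(u,r)|\le\eps_0n$ and $\eps_0$ is small, then $n_r\ge m/2$ by Lemma~\ref{l:small}. Induction with \eqref{e:Y} gives
\[
n_{r+i}/m\ge(c_2/2)^{\delta^i}=m^{-o(1)}\qquad(0\le i\le t^--K).
\]
Hence $m^{1-o(1)}$ nodes of $W$ lie outside $\cB^+(u,r+t^--K)$. On $\mathcal R$, the node $u$ reaches one of them.
\end{proof}

\section{Diameter}\label{s:diam}

\subsection{Supercritical: Upper bounds}

Apply Proposition~\ref{p:two} with $R=\tau_{\alpha_0}$. Take $s^\pm=(c_\pm+\eps)\log n$ or, under Condition~\ref{c:fine}, $s^\pm=t^\pm+K$. In both cases $\Psi^\pm\to0$ by Lemmas~\ref{l:gf} and~\ref{l:psi}. So whp $N^+=N^-=N=0$, and \eqref{e:badpairs} gives $\diam(G)\le\tau+s^++s^-$. This proves the upper bounds in Theorem~\ref{t:main}.

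For Theorem~\ref{t:explicit}(ii), take $s^\pm=t^\pm+K$ and $R=\log(m/\log m)/\log\nu_n+C$. Let $\beta$ be small and let $z\ge1/e$ be close to $1$. Now $\Psi^\pm\le3m^{-2}$. The expected number of nodes with $0<X^+(u)<\log m$ is thus at most $z^{-\log m}\Psi^+=o(1)$.

Condition on a stopped search with $X^+(u)=k\ge\log m$, and note that $k\le\eta m=o(n)$. By Lemma~\ref{l:grow}(ii), $u$ is out-slow with probability at most $Ce^{-ck}\le Cz^k$. Hence $\E N^+=o(1)$, and likewise $\E N^-=o(1)$. Since $\E N=o(1)$, the upper bound follows from \eqref{e:badpairs}.

\subsection{Supercritical: Lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:main}]
We have $\diam(G)\ge\diam(G^\circ)$. For a small fixed $\alpha$, Corollary~\ref{c:tight} gives whp
\[
\tau(G)-K\le\tau_\alpha(G)\le\tau_\alpha(G^\circ)\le\tau(G^\circ).
\]
By Lemma~\ref{l:core}, we may therefore assume that the degree sequence is reduced. Then $q_n^\pm=0$, so $\hnu_{n,+}$ is the total weight of the nodes of out-degree one, and symmetrically for $\hnu_{n,-}$.

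If $\hnu_+=\hnu_-=0$, part (i) follows from $\diam(G)\ge\tau$. So assume by symmetry that $\hnu_+>0$. We apply Lemma~\ref{l:path} with
\[
W=\{v:d_v^+=1,\ d_v^-\le L\}\quad\text{for part (i)},\qquad W=\{v:d_v^+=1\}\quad\text{for part (ii)},
\]
where $L$ is a large constant. In part (ii), the moment hypothesis of the lemma follows from Condition~\ref{c:fine}(i). The resulting paths have length $\ell^+$. In part (ii), $\ell^+=t^+-K$. In part (i), $\ell^+/\log n$ tends to a limit that approaches $c_+$ as $L\to\infty$.

Fix a small $\eps>0$, take $\alpha$ from Lemma~\ref{l:swap}, and put $\tau'=\min\{\tau_\alpha,\log^2n\}$. Unconditionally, whp $\tau'\ge\tau-K$. Condition on a path $P$ of the family. Let $u$ be its first node, let $e$ be the only tail of its last node, and let $u^*$ be the node that $e$ points to. Every path from $u$ to a node outside $P$ runs through $P$ and then through $e$.

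\emph{Case $\hnu_-=0$.} By Lemmas~\ref{l:connect} and~\ref{l:swap}, with probability at least $1-\eps-o(1)$ the node $u$ reaches at least $cn$ nodes, while
\[
|\cB^+(u,\ell^++\tau')|\le\ell^++1+|\cB^+(u^*,\tau'-1)|\le2\eps n.
\]
For small $\eps$, this implies $\diam(G)\ge\ell^++\tau'$. In part (ii), Lemma~\ref{l:last} improves this to $\diam(G)\ge\ell^++\tau'+t^--K$ on the event $\mathcal R$. Lemma~\ref{l:cs} removes the conditioning on $P$. Since $\mathcal R$ holds whp and $\eps$ is arbitrary, both parts follow.

\emph{Case $\hnu_->0$.} Given $P$, apply Lemma~\ref{l:path} to the mirror image of $W$ with the nodes of $P$ removed. The removal changes $\kappa$ by $O(m^{-1/2})$. We obtain a concentrated family of paths through nodes of in-degree one. Their length $\ell^-$ is related to $t^-$ and $c_-$ as above.

Condition also on one such path $P'$, with first node $v'$ and last node $v$. Let $f$ be the only head of $v'$. By Lemma~\ref{l:connect}, whp $\dist(u,v)<\infty$. Every path from $u$ to $v$ traverses both $P$ and $P'$, so
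\[
\dist(u,v)\ge\ell^++\dist(u^*,v')+\ell^-.
\]
By Lemma~\ref{l:swap}, $|\cB^+(u^*,\tau'-1)|<\eps n$ with probability at least $1-\eps-o(1)$. If such a ball contains $v'$, then $f$ is among the first $\Lambda(\eps n)+1$ heads of the list in the search from $e$. This has probability at most $\Lambda(\eps n)/m+o(1)$.

Thus, given $P\cup P'$, we have $\diam(G)\ge\ell^++\tau'+\ell^-$ with probability at least $1-\eps_1-o(1)$, where $\eps_1\to0$ as $\eps\to0$. Apply Lemma~\ref{l:cs} first to $P'$ and then to $P$. The same inequality then holds unconditionally with probability at least $1-4\eps_1-o(1)$, which proves both parts.
\end{proof}

Theorem~\ref{t:explicit}(i) now follows from Theorem~\ref{t:main}(ii) and Proposition~\ref{p:phi}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:explicit}(ii)]
For a large constant $L$, the set $W=\{v:d_v^+=\delta_+,\ 1\le d_v^-\le L\}$ has at least $cn$ nodes. Let $t=\lfloor t^+-K\rfloor$, and let $\cP$ be the family of complete $\delta_+$-ary out-trees of depth $t$ on distinct nodes of $W$. Each has $p=o(\log m)$ edges.

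A node of $W$ is the root of a present tree with probability at least $c^p$, so $\E N=m^{1-o(1)}$. Condition on one tree $P$. Trees disjoint from it contribute $(1+o(1))\E N$ to the mean of $N$. Any other present tree either has its root in $P$, or hits one of the at most $L(p+1)$ heads of $P$ during its $p$ pairings. Such trees contribute $O(\log^2m)$. Hence $\cP$ is concentrated.

Condition on a tree with root $u$. Its leaves have $k=\delta_+^{t+1}$ tails, where $k\to\infty$ and $k=o(\log m)$. By Lemma~\ref{l:grow}(i), whp $u$ reaches at least $cn$ nodes. With $R=\log(m/\log m)/\log\nu_n$, Lemma~\ref{l:count} gives
\[
\E|\cB^+(u,t+R)|\le p+1+Ck\nu_n^R=o(n).
\]
Lemmas~\ref{l:last} and~\ref{l:cs} now show that whp $\diam(G)\ge t+R+t^--K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}(i)]
By Corollaries~\ref{c:giant} and~\ref{c:tight}, whp $\tau\le\log_\mu n+2K$ for each $\mu\in(1,\nu)$. If $\nu<\infty$, Lemma~\ref{l:count} shows that the expected number of pairs within distance $\log m/\log\nu_n-K$ is $o(n^2)$. Hence $\tau/\log n\to1/\log\nu$ in probability, and Theorem~\ref{t:main}(i) applies.
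\end{proof}

\subsection{Subcritical and critical}

\begin{proof}[Proof of Theorems~\ref{t:first}(ii) and~\ref{t:explicit}(iii)]
By Lemma~\ref{l:count}, the expected number of paths with $r\le\log^2n$ edges is at most $2m\nu_n^{r-1}$. This gives the upper bounds for $\nu<1$, and settles the case $\nu=0$.

Let $0<\nu\le1$. For Theorem~\ref{t:explicit}(iii), apply Lemma~\ref{l:path} with $W=[n]$. For Theorem~\ref{t:first}(ii), fix $\kappa_0\in(0,\nu)$ and apply it to a set $W$ of nodes of bounded degree whose weight tends to $\kappa_0$. Such a set is obtained by truncating the degrees and then discarding nodes one at a time.

Condition on a path $P$ of the family, with $t=O(\log n)$ edges. If $P$ is not a shortest path between its ends, then two of its nodes are joined by a path with fewer than $t$ edges that uses no pair of $P$. By Lemma~\ref{l:count}, this has probability at most
\[
2t\,\bigl((t+1)m^{1/10}\bigr)^2\max\{1,\nu_n\}^t/m=o(1).
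\]
By Lemma~\ref{l:cs}, whp $\diam(G)\ge t$. This proves Theorem~\ref{t:explicit}(iii). Letting $\kappa_0\uparrow\nu$ proves Theorem~\ref{t:first}(ii).
\end{proof}

\section{Applications}\label{s:app}

For $a>1$, let $\hat a\in(0,1)$ solve $\hat ae^{-\hat a}=ae^{-a}$. In the $d$-out multigraph $\mathbb D_{n,d\text{-out}}$, each node sends $d$ edges to independent uniform nodes. In the binomial digraph $\mathbb D_{n,p}$, each ordered pair of distinct nodes is an edge independently with probability $p$. The next result sharpens the first order asymptotics of \cite{ABP} and \cite{CP} for these models.

\begin{thm}
For a fixed integer $d\ge2$ and a fixed real $a>1$,
\begin{align*}
\diam(\mathbb D_{n,d\text{-}\mathrm{out}})&=\frac{\log n}{\log d}+\frac{\log n}{\log(1/\hat d)}+\frac{\log\log n}{\log d}+\OP(1),\\
\diam(\mathbb D_{n,a/n})&=\frac{\log n}{\log a}+\frac{2\log n}{\log(1/\hat a)}+\OP(1).
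\end{align*}
\end{thm}

\begin{proof}
Given its degrees, the first model is a directed configuration model. The second is one conditioned to be simple, an event whose probability is bounded away from zero \cite{BS,J}.

The limit laws are $(\mathrm{Poi}(d),d)$ and a pair of independent $\mathrm{Poi}(a)$ variables, and all moments converge in probability. So Conditions~\ref{c:main} and~\ref{c:fine} and \eqref{e:LlogL} hold. In the first model $\nu=\delta_+=d$ and $\hnu_-=\hat d$. In the second, $\nu=a$ and $\hnu_\pm=\hat a$.

By the Efron--Stein inequality, each of $m$, $m\nu_n$ and the coefficients of $mh_n^\pm$ has variance $O(n)$, uniformly over the coefficients. Hence $\nu_n$ and $\hnu_{n,\pm}$ are within $\OP(n^{-1/2})$ of their limits. Now apply Theorem~\ref{t:explicit}(i).
\end{proof}

Finally, consider bounded degrees that are all at least two, and suppose that the minimum in- and out-degree each occur at a positive proportion of the nodes. Theorem~\ref{t:explicit}(ii) identifies the $O(\log\log n)$ term of \cite{CQ} as
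\[
\Bigl(\frac1{\log\delta_+}+\frac1{\log\delta_-}-\frac1{\log\nu_n}\Bigr)\log\log n+\OP(1).
\]
For $d$-regular digraphs the diameter is therefore $\log_d(n\log n)+\OP(1)$, the directed counterpart of \cite{BF}.

\end{document}
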